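# Twice is enough for any number of dangerous eigenvalues, and for non-normal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horning and Nakatsukasa showed that, for a normal matrix with one eigenvalue near a pole of a rational filter, the second iterate of subspace iteration is well conditioned after column scaling. We prove a non-asymptotic floating-point theorem for any number of eigenvalues near any number of poles: every step after the first is accurate to $O(u)$, where $u$ is the roundoff. We extend this to non-normal and defective matrices, using a single application of the adjoint filter. We also prove that no algorithm using only the forward filter can achieve the same.

## 1. Known results and new results

Let $r(\lambda)=\sum_{j=1}^{\ell}\omega_j/(z_j-\lambda)$, with distinct poles and nonzero weights. Filtered subspace iteration computes
$$X_{k+1}=r(A)Q_k,\qquad Q_{k+1}=\operatorname{qf}(X_{k+1}),\tag{1}$$
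where qf is the orthonormal factor of an unpivoted QR factorization. An eigenvalue at distance $d\ll1$ from a pole is called *dangerous*. It causes errors of size $u/d$ in the first step. General perturbation analyses [9, 12] guarantee convergence only down to the error committed per step.

To my knowledge, the best previous results are those of Horning and Nakatsukasa [4], for **normal** $A$ with **one** dangerous eigenvalue.

* Their Theorem 4.1 ("twice is enough") is in exact arithmetic. If the first column of $Q_1$ is within $O(d)$ of the dangerous eigenvector, and a nondegeneracy condition holds, then a column scaling of $X_2$ has condition number $O(1)$ as $d\to0$.
* Their Theorem 5.2 bounds the angle to the target space in floating point by $\tan\theta_k\le\rho\tan\theta_{k-1}/(1-O(u/d))+O(u\kappa_k)$. Here $\rho$ is the exact convergence factor and $\kappa_k$ is the scaled condition number of the computed iterate. Their convergence analysis assumes a uniform bound on $\kappa_k$, motivated by Theorem 4.1.

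They treat several dangerous eigenvalues only experimentally. For non-normal matrices they observe that (1) stagnates at $u/d$. They argue heuristically that iterating with Ritz vectors gains a factor $u/d$ per step, so that two steps do not suffice when $d\ll\sqrt u$.

In related work, Di Napoli and Wu [1] bound the unscaled condition number of Chebyshev-filtered blocks, with bounds that grow with the largest filter value. Schröder and Taslaman [10] prove that shift-and-invert Arnoldi is backward stable when its Hessenberg matrix is not too ill conditioned.

This paper proves the following.

1. **Normal matrices (Theorem 1).** The unmodified iteration (1) tolerates any configuration of dangerous eigenvalues with $u\|r(A)\|$ small. Every computed iterate from the second on is well conditioned after scaling. The only hypothesis on the iterates concerns $Q_0$, and a random start satisfies it. The slowdown factor $1/(1-O(u/d))$ disappears.
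2. **Non-normal matrices (Theorem 2).** Twice is still enough if the first filter application uses $r(A)^*$. The matrix need not be diagonalizable.
3. **A lower bound (Theorem 3).** Any algorithm limited to $k$ rounds of $b$ forward filter applications has worst-case error at least $\frac12(u/(17bkd))^k$.

Section 7 gives two consequences for normal matrices: eigenvalues may lie exactly on the poles, and a block variant of the Arnoldi restart proposed in [4] is backward stable.

Several ideas are borrowed. That the error of a nearly singular solve points in a harmless direction is classical [8], and Lemma 2 is a columnwise version of [4, Lemma 5.1]. Inequality (9) is a perturbed form of the range-finder bound in [2]. Combining a matrix with its adjoint is familiar from inverse iteration [5], the QLP decomposition [11] and two-sided FEAST [7].

## 2. Setting and main theorems

Norms are Euclidean or spectral, and $\kappa_2$ is the spectral condition number. $M^{[j]}$ denotes the first $j$ columns of $M$.

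### The problem

Let $\mathbb C^n=\mathcal V\oplus\mathcal W$, where both subspaces are $A$-invariant and the target space $\mathcal V$ has dimension $1\le m<n$. Let $P$ be the projector onto $\mathcal V$ along $\mathcal W$, and put $p=\|P\|=\|I-P\|$ (see [6] for this identity).

Assume that no pole is an eigenvalue. Put $F=r(A)$, $F_1=F|_{\mathcal V}$ and $F_2=F|_{\mathcal W}$, and assume
$$\rho:=\|F_1^{-1}\|\,\|F_2\|<1 .$$
Rescaling $r$ affects neither the subspaces nor the rounding model below, so we normalize
$$\|F_1^{-1}\|\le1,\qquad\|F_2\|\le1.\tag{2}$$
Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $F$, and let $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_m)$. Then $\sigma_m\ge1$. Dangerous eigenvalues make $\sigma_1$ huge, so we want error bounds that do not contain $\sigma_1$.

A subspace complementary to $\mathcal W$ is the *graph* $\{v+Tv:v\in\mathcal V\}$ of a unique linear map $T:\mathcal V\to\mathcal W$. An exact step replaces $T$ by $F_2TF_1^{-1}$. The largest angle $\theta$ between the graph and $\mathcal V$ satisfies $\sin\theta\le p\|T\|$. For normal $A$ we have $p=1$ and $\|T\|=\tan\theta$.

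### The filter constant

Put
$$G_j=(z_j-A)^{-1},\qquad H_j=F_1^{-1}G_jP,\qquad N_j=G_j(I-P),$$
so that $G_j=FH_j+N_j=H_jF+N_j$. Define
$$\beta_j=\|H_j\|+\|N_j\|,\qquad \alpha=\max_j\beta_j\|z_j-A\|,\qquad\beta=\sum_j|\omega_j|\beta_j,\qquad\chi=\alpha\beta .$$
We have $\alpha,\beta\ge1$, because $(z_j-A)N_j=I-P$ and $\sum_j\omega_jH_j=P$.

The constant $\chi$ does not blow up as target eigenvalues approach poles. Indeed, $N_j$ involves the resolvent only on $\mathcal W$. Also $H_j=\varphi_j(A|_{\mathcal V})P$, where $\varphi_j(\lambda)=1/((z_j-\lambda)r(\lambda))$ is analytic at every pole of $r$.

For normal $A$ there is a bound that does not involve the eigenvalue locations. Let $D=2\sum_j|\omega_j|/\min_{i\ne j}|z_i-z_j|$, with $D=0$ if $\ell=1$. At most one pole is closer to a given $\lambda$ than half the minimal pole separation, so $|\omega_j/(z_j-\lambda)|\le|r(\lambda)|+D$. By (2), $|\omega_j|\beta_j\le2(1+D)$, and hence
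$$\chi\le4\ell(1+D)^2\max_j\frac{\|z_j-A\|}{|\omega_j|}.\tag{3}$$

### The rounding model

Hats denote stored quantities.

**(M1)** Applying the filter to $\hat q$ produces $\hat y_1,\dots,\hat y_\ell$ and $\hat x$ with
$$\|(z_j-A)\hat y_j-\hat q\|\le u\|z_j-A\|\,\|\hat y_j\|,\qquad\Big\|\hat x-\sum_j\omega_j\hat y_j\Big\|\le u\sum_j|\omega_j|\,\|\hat y_j\| .$$
The same holds for the adjoint filter.

**(M2)** For a computed QR factorization of $\hat X$, there are an exactly orthonormal $Q$ and an upper triangular $R$ such that the columns of $X=QR$ satisfy $\|x_i-\hat x_i\|\le u\|\hat x_i\|$. The stored factor satisfies $\|\hat q_i-q_i\|\le u$. Starting matrices are stored to the same accuracy.

Backward stable solvers and Householder QR satisfy these conditions, with $u$ equal to the unit roundoff times the usual dimension and growth factors [3, Chapters 9 and 19]. The errors are otherwise arbitrary, and may differ from column to column.

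From now on $Q_k$ is the exactly orthonormal matrix associated with the *computed* iterate, and $T_k$ is its graph map. We put
$$\varepsilon=8\chi u .$$

### Generic starts

Let $J=\{m\}\cup\{1\le j<m:\sigma_{j+1}\le(1-\frac1{2m})\sigma_j\}$. Since $(1-\frac1{2m})^{m}\ge\frac12$,
$$\sigma_{j+1}\le2\sigma_{j'}\quad\text{for consecutive elements } j<j'\text{ of }J\cup\{0\}.\tag{4}$$
For $B\in\{F,F^*\}$, fix a unitary matrix $V$ of ordered right singular vectors of $B$, taken to be eigenvectors when $A$ is normal. Let $0<c\le\frac12$. An orthonormal $\Omega\in\mathbb C^{n\times m}$ is *$c$-generic for $B$* if
$$\sigma_{\min}\big(V^{[j]*}\Omega^{[j]}\big)\ge c\quad\text{for all }j\in J .$$

Some such hypothesis is needed even in exact arithmetic. If $F=\operatorname{diag}(1/d,1,0)$, $m=2$, and the first column of $Q_0$ is parallel to $(d,1,0)^T$, then both columns of $X_2$ are nearly parallel to $e_1$.

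**Lemma 1.** Let $\Omega$ be Haar distributed. With probability at least $1-2nm^3c^2$, it is $c$-generic for $B$ and spans the graph of a map of norm at most $1+1/c$.

*Proof.* Fix an orthonormal $Y\in\mathbb C^{n\times j}$ with $j\le m$, and put $M=Y^*\Omega^{[j]}$. If $\sigma_{\min}(M)<c$, then some column $i$ of $M$ lies within $\sqrt j\,c$ of the span of the others.

For fixed $i$, condition on the other $j-1$ columns of $\Omega^{[j]}$, and choose a unit vector $w\in\operatorname{span}Y$ orthogonal to them. The distance in question is at least $|w^*\Omega e_i|$, and
$$\Pr(|w^*\Omega e_i|^2<x)=1-(1-x)^{n-j}\le nx\qquad(0\le x\le1).$$
Thus $\Pr(\sigma_{\min}(M)<c)\le nj^2c^2$.

Apply this to $Y=V^{[j]}$ for each $j\in J$, and to an orthonormal basis $Y$ of $\mathcal W^\perp$. In the last case, every $q\in\operatorname{span}\Omega$ satisfies $\|Pq\|\ge\|Y^*Pq\|=\|Y^*q\|\ge c\|q\|$. This gives the bound on the graph map. ∎

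### The theorems

**Theorem 1.** Let $A$ be normal, let $Q_0$ be $c$-generic for $F$, and suppose
$$75\,m^{3/2}\varepsilon\sigma_1\le(1-\rho)c^3 .\tag{5}$$
Then for every $k\ge1$ the computed iteration (1) satisfies
$$\kappa_2(\hat X_{k+1}\Sigma^{-1})\le\frac{150\,m}{c^3},\qquad\|T_{k+1}-F_2T_kF_1^{-1}\|\le\frac{113\,m}{c^4}\,\varepsilon,\tag{6}$$
and
$$\tan\theta_k\le\rho^k\tan\theta_0+\rho^{k-1}\,\frac{2\sqrt m\,\varepsilon\sigma_1}{c^2}+\frac{113\,m\,\varepsilon}{c^4(1-\rho)} .\tag{7}$$
Moreover, $\tan\theta_2\le\rho/c+113\,m\varepsilon/c^4$.

Condition (5) is the counterpart of the requirement $u/d\ll1$ in [4], and it is vacuous in exact arithmetic. No separation among the target eigenvalues is assumed. The polynomial factors in $m$ and $1/c$ have not been optimized.

For general $A$ we use the following algorithm.

> **Adjoint-ordered iteration.** Compute $L=\operatorname{qf}(F^*\Omega)$ once. Choose an orthonormal $Q_1$, for instance $Q_1=\Omega$. For $k=1,2,\dots$, compute
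> $$U_k=\operatorname{qf}(Q_k^*L),\qquad X_{k+1}=F(Q_kU_k),\qquad Q_{k+1}=\operatorname{qf}(X_{k+1}).$$

The rotation by $U_k$ costs $O(nm^2)$ and does not change the subspace. Computing $Q_2$ takes two block filter applications in total.

In exact arithmetic $(Q_kU_k)^*L$ is upper triangular. The rotation uses only products of nearly orthonormal matrices and one Householder QR factorization. After enlarging $u$ by a dimension factor, it therefore satisfies:

**(M3)** There is a unitary $U_k$ such that the columns $\tilde q_i$ of $Q_kU_k$ are within $u$ of the stored columns, and $\|L^{[i-1]*}\tilde q_i\|\le u$.

**Theorem 2.** Let $A$ be any matrix as in the setting above, possibly defective. Let $\Omega$ be $c$-generic for $F^*$, and let $Q_1$ span the graph of $T_1$. Put
$$\tau=2+\|T_1\|,\qquad E=150\,m\,p^2\tau^3\varepsilon/c^2,$$
and suppose $E\sigma_1\le1-\rho$. Then for every $k\ge1$ the computed adjoint-ordered iteration satisfies
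$$\kappa_2(\hat X_{k+1}\Sigma^{-1})\le\frac{275\,m\,p^2\tau^2}{c^2},\qquad\|T_{k+1}-F_2T_kF_1^{-1}\|\le E .$$
In particular, $\|T_2\|\le\rho\|T_1\|+E$ and $\|T_k\|\le\rho^{k-1}\|T_1\|+E/(1-\rho)$.

For the lower bound, take $r(\lambda)=\frac1{1-\lambda}+\frac1{-1-\lambda}$ and the $3\times3$ matrices
$$A_{s,t}=(1-d)\,e_1(e_1+se_2)^T+\tfrac12(e_2-se_1+te_3)e_2^T,\qquad s\in[0,1],\ t\in[-1,1],$$
where $0<u\le d\le\frac14$. The eigenvalues are $1-d$, $\frac12$ and $0$. The target space is $\mathcal V=\operatorname{span}(e_1,e_2+te_3)$.

Here $\rho=0$ and the eigenvector matrices are uniformly well conditioned. After rescaling $r$ by an absolute constant, $p$, $\chi$ and $d\sigma_1$ are bounded by absolute constants. So if $d/u$ exceeds an absolute constant, Lemma 1 and Theorem 2 give error $O(u)$ after two rounds of two vectors, with probability at least $0.99$.

**Theorem 3.** Consider a possibly randomized algorithm that accesses $A_{s,t}$ only through computed values of $r(A_{s,t})q$. Suppose it uses $k$ adaptive rounds of at most $b$ vectors $q$ each, and outputs a two-dimensional subspace. Then there are $s,t$ and errors permitted by (M1) such that, with probability at least $\frac14$, the output satisfies
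$$\sin\theta\ge\frac12\Big(\frac{u}{17\,b\,k\,d}\Big)^k .$$

When $b$ and $d/u$ are fixed, reaching error $O(u)$ therefore takes at least a constant times $\log(1/u)/\log\log(1/u)$ forward rounds. Theorem 3 concerns worst-case errors within the model. It does not cover algorithms that also multiply by $A$ or change the filter.

## 3. Three lemmas

Define the norm
$$\|x\|_\star=\max(\|x\|,\|Fx\|)\le\sigma_1\|x\|,$$
and, for an orthonormal $Q$, the *cancellation factor*
$$\kappa_\star(Q)=\sup_{a\ne0}\frac{\sum_i|a_i|\,\|q_i\|_\star}{\|Qa\|_\star}\ \ge1 .$$
We show that one inaccurate step produces a basis with bounded $\kappa_\star$, and that a step from such a basis is accurate.

**Lemma 2 (error in one column).** Suppose $\varepsilon\sigma_1\le1$. Let $\|q\|=1$ and $\|\hat q-q\|\le u$. Let $\hat x$ be as in (M1), and let $\|x-\hat x\|\le u\|\hat x\|$. Then
$$x=F(q+f)+g,\qquad f\in\mathcal V,\qquad\|f\|+\|g\|\le\varepsilon\|q\|_\star .$$

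*Proof.* Write $\hat y_j=G_j(q+h_j)$. From $G_j=H_jF+N_j$ we get $\|\hat y_j\|\le\beta_j(\|q\|_\star+\sigma_1\|h_j\|)$. Then (M1) gives
$$\|h_j\|\le u+u\alpha(\|q\|_\star+\sigma_1\|h_j\|).$$
Since $u\alpha\sigma_1\le\frac18$, it follows that $\|h_j\|\le3u\alpha\|q\|_\star$ and $\|\hat y_j\|\le2\beta_j\|q\|_\star$. From $G_j=FH_j+N_j$,
$$\sum_j\omega_j\hat y_j=F\Big(q+\sum_j\omega_jH_jh_j\Big)+\sum_j\omega_jN_jh_j .$$
Take $f=\sum_j\omega_jH_jh_j\in\mathcal V$. The norms of the two sums on the right add up to at most $3u\chi\|q\|_\star$. Finally,
$$\Big\|x-\sum_j\omega_j\hat y_j\Big\|\le\big(2+2(1+u)\big)u\beta\|q\|_\star\le5u\chi\|q\|_\star .\qquad∎$$

Taking adjoints of $G_j,H_j,N_j$ gives the same representation for $F^*$, with $\|f\|+\|g\|\le\varepsilon\sigma_1$ and without the assertion $f\in\mathcal V$. Hence a computed step with $B\in\{F,F^*\}$, applied to an orthonormal $\Omega$, yields an exact QR factorization
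$$LR=B(\Omega+\Delta)+\Gamma,\qquad\|\Delta a\|+\|\Gamma a\|\le\eta\|a\|\ \text{ for all }a,\qquad\eta:=\sqrt m\,\varepsilon\sigma_1 .\tag{8}$$

**Lemma 3 (one step grades the basis).** Let $B=F^*$, or let $B=F$ with $A$ normal. Suppose (8) holds with $\eta\le c/4$, and $\Omega$ is $c$-generic for $B$. Put $K=5/c$. Then for $1\le i\le m$,
$$\|x\|_\star\le K\sigma_i\|x\|\quad\text{for all }x\perp L^{[i-1]},\tag{9}$$
$$\sigma_i\|L^{[i]*}x\|\le K\|x\|_\star\quad\text{for all }x .\tag{10}$$
Consequently $\kappa_\star(L)\le mK^2$. If $\sigma_{m+1}\ge1$, then (9) also holds for $i=m+1$.

*Proof.* In both cases $\|B^*x\|=\|Fx\|$ for all $x$.

For (9), let $j$ be the largest element of $J\cup\{0\}$ less than $i$. Then $\sigma_{j+1}\le2\sigma_i$, by (4) if $i\le m$ and trivially if $i=m+1$. This settles the case $j=0$.

For $j\ge1$, take a unit vector $x\perp L^{[j]}$ and put $y=B^*x$. Since $R$ is upper triangular, $x$ is orthogonal to the first $j$ columns of $LR$. So (8) gives
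$$\|\Omega^{[j]*}y\|\le\eta\|y\|+\eta .$$
The component of $y$ orthogonal to $V^{[j]}$ has norm at most $\sigma_{j+1}$. Genericity therefore gives
$$\|\Omega^{[j]*}y\|\ge c(\|y\|-\sigma_{j+1})-\sigma_{j+1}.$$
Combining these bounds and using $\sigma_i\ge1$,
$$\tfrac34c\|y\|\le(1+c)\sigma_{j+1}+\eta\le\tfrac{25}8\sigma_i .$$
Thus $\|Fx\|\le K\sigma_i$. Also $\|x\|=1\le K\sigma_i$, which proves (9).

For (10), let $j$ be the smallest element of $J$ with $j\ge i$. If $a$ is supported on its first $i$ coordinates, then
$$\|LRa\|\ge\big(\sigma_j(c-\eta)-\eta\big)\|a\|\ge\tfrac12c\,\sigma_j\|a\|\ge\tfrac14c\,\sigma_i\|a\| .$$
Hence every unit vector $y\in\operatorname{span}L^{[i]}$ equals $LRa$ for some $a$ with $\|a\|\le4/(c\sigma_i)$. By (8),
$$|x^*y|\le\big((1+\eta)\|B^*x\|+\eta\|x\|\big)\|a\|\le\frac{5}{c\sigma_i}\|x\|_\star .$$
This proves (10).

Finally, (9) gives $\|Le_i\|_\star\le K\sigma_i$, and (10) gives $\sigma_i|a_i|\le K\|La\|_\star$. Multiplying and summing over $i$ yields $\kappa_\star(L)\le mK^2$. ∎

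**Lemma 4 (an accurate step).** Let the orthonormal matrix $Q$ span the graph of $T$. Put $t=\|T\|$ and $\delta=\varepsilon\kappa_\star(Q)$, and suppose $2p(1+t)\delta\sigma_1\le1$. Let $X$ be either the computed product $\hat X\approx FQ$ or its perturbation in (M2). Then $X$ spans the graph of a map $T'$, and
$$\|T'-F_2TF_1^{-1}\|\le2p(1+t)^2\delta,\qquad\|Qa\|_\star\le2(1+t)\|PXa\|\ \text{ for all }a .$$

*Proof.* Let $q=Qa=v+Tv$ and $x=Xa$. By (2), $\|q\|_\star\le(1+t)\|F_1v\|$. Summing Lemma 2 over the columns gives $x=F(q+f)+g$, with $f\in\mathcal V$ and
$$e:=\|f\|+\|g\|\le\delta\|q\|_\star\le\delta(1+t)\|F_1v\| .$$
Put $h=f+F_1^{-1}Pg\in\mathcal V$, so that $\|h\|\le pe$. Then
$$Px=F_1(v+h),\qquad(I-P)x-F_2TF_1^{-1}Px=(I-P)g-F_2Th .\tag{11}$$
The last vector has norm at most $p(1+t)e$.

By hypothesis $\|F_1h\|\le\sigma_1pe\le\frac12\|F_1v\|$, so $\|F_1v\|\le2\|Px\|$. This proves the second claim. In particular $PX$ has rank $m$, so $T'$ exists and $(I-P)x=T'Px$. Now (11) gives
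$$\|(T'-F_2TF_1^{-1})Px\|\le2p(1+t)^2\delta\|Px\| ,$$
and $Px$ ranges over all of $\mathcal V$. ∎

## 4. Proof of Theorem 1

Put $\vartheta=(1-\rho)/(2m)$. By (5), $\eta\le c\vartheta/2\le c/4$. For every $j\in J$ we have $\sigma_{j+1}\le(1-\vartheta)\sigma_j$; for $j=m$ this holds because $\sigma_{m+1}=\rho\sigma_m$.

**Genericity persists.** Suppose $Q_k$ is $c$-generic. Fix $j\in J$ and put $s=\sqrt{1-c^2}\ge c$. Let $a$ be a unit vector supported on its first $j$ coordinates. The components of $Q_ka$ in $\operatorname{span}V^{[j]}$ and in its orthogonal complement have norms at least $c$ and at most $s$, respectively.

Both subspaces are $F$-invariant, and $\sigma_j\ge1$. By (8), the corresponding components of $X_{k+1}a$ have norms
$$\text{at least }\ \sigma_j(c-\eta)>0\qquad\text{and at most }\ \sigma_j\big((1-\vartheta)s+\eta\big).$$
The ratio of the second to the first is at most $s/c$, because $\eta(c+s)\le\vartheta cs$. So $X_{k+1}^{[j]}$ has rank $j$, and $\sigma_{\min}(V^{[j]*}Q_{k+1}^{[j]})\ge c$.

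By induction every $Q_k$ is $c$-generic. Taking $j=m$, we see that $t_k:=\|T_k\|\le1/c$, so $1+t_k\le3/(2c)$.

**Steps after the first.** Let $k\ge1$. Lemma 3, applied to the step from $Q_{k-1}$ to $Q_k$, gives $\kappa_\star(Q_k)\le25m/c^2$. By (5), Lemma 4 applies to $Q_k$. It gives
$$\|T_{k+1}-F_2T_kF_1^{-1}\|\le50m(1+t_k)^2\varepsilon/c^2\le113\,m\varepsilon/c^4 .$$

By Lemma 2 and (9), column $i$ of $\hat X_{k+1}$ has norm at most $2K\sigma_i$. Hence $\|\hat X_{k+1}\Sigma^{-1}\|\le2K\sqrt m$. By (10) and Lemma 4,
$$\|\Sigma a\|\le K\sqrt m\,\|Q_ka\|_\star\le2K\sqrt m\,(1+t_k)\|\hat X_{k+1}a\| .$$
So $\kappa_2(\hat X_{k+1}\Sigma^{-1})\le4mK^2(1+t_k)\le150m/c^3$. This proves (6).

**The first step.** Use (11) with $Q=Q_0$. By (8), $e\le\eta\|q\|\le\eta\|v\|/c\le\|v\|/4$. Hence $\|Px\|\ge\|v+h\|\ge\frac34\|v\|$, and
$$\|T_1-F_2T_0F_1^{-1}\|\le(1+t_0)\frac{4\eta}{3c}\le\frac{2\eta}{c^2}.$$
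Together with (6) and $\|F_2TF_1^{-1}\|\le\rho\|T\|$, this gives (7). The bound on $\tan\theta_2$ follows from (6) and $t_1\le1/c$. ∎

## 5. Proof of Theorem 2

The matrix $L$ need not span a good approximation of any invariant subspace, and $Q_k^*L$ may be singular. The next lemma shows that the rotation works regardless.

**Lemma 5.** Let $L$ satisfy (9) and (10) with $K\ge10$, and suppose $\sqrt m\,u\sigma_1\le1$. Let $\tilde Q$ be an orthonormal basis of the graph of $T$, with $\|L^{[i-1]*}\tilde q_i\|\le u$ for all $i$. Put $\mu=p(1+\|T\|)$. Then for all $i$ and $a$,
$$\|\tilde q_i\|_\star\le1.1K\sigma_i,\qquad\sigma_i|a_i|\le2.5K\mu\|\tilde Qa\|_\star .\tag{12}$$
In particular, $\kappa_\star(\tilde Q)\le3mK^2\mu$.

*Proof.* Split $\tilde q_i$ into its components orthogonal to and inside $\operatorname{span}L^{[i-1]}$. By (9), $\|\tilde q_i\|_\star\le K\sigma_i+\sigma_1u\le1.1K\sigma_i$.

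The second inequality is immediate if $\sigma_i\le2K\mu$, since $|a_i|\le\|\tilde Qa\|_\star$. So assume $\sigma_i>2K\mu$.

Let $y\in\operatorname{span}L^{[i]}$ be a unit vector, and put
$$x=Py+TPy\in\operatorname{span}\tilde Q,\qquad w=x-y=TPy-(I-P)y\in\mathcal W .$$
Then $\|x\|\le\mu$, and (2) gives $\|w\|_\star=\|w\|\le\mu$. By (10), $|y^*w|\le K\mu/\sigma_i<\frac12$. Thus $|y^*x|\ge\frac12$, and so $\|\tilde Q^*y\|\ge1/(2\mu)$. Therefore all $i$ singular values of $L^{[i]*}\tilde Q$ are at least $1/(2\mu)$.

Write $L^{[i]*}\tilde Q=[M_1\ M_2]$ with $M_1$ square. By hypothesis,
$$\|M_2\|\le\sqrt m\,u\le1/\sigma_i<1/(20\mu),$$
so $\sigma_{\min}(M_1)\ge9/(20\mu)$. Using (10) again,
$$\frac{9}{20\mu}|a_i|\le\|L^{[i]*}\tilde Qa\|+\|M_2\|\,\|a\|\le\frac{K+1}{\sigma_i}\|\tilde Qa\|_\star .$$
Since $\frac{20}9(K+1)\le2.5K$, this proves (12). Multiplying the two bounds in (12) and summing over $i$ bounds $\kappa_\star(\tilde Q)$. ∎

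*Proof of Theorem 2.* The hypothesis $E\sigma_1\le1$ implies $\eta\le c/4$ and $\sqrt m\,u\sigma_1\le1$. By Lemma 3 with $B=F^*$, the matrix $L$ satisfies (9) and (10) with $K=5/c\ge10$.

Suppose inductively that $T_k$ exists and $\|T_k\|\le\|T_1\|+1$, so that $1+\|T_k\|\le\tau$. By (M3) and Lemma 5,
$$\delta:=\varepsilon\kappa_\star(Q_kU_k)\le75\,m\,p\,\tau\varepsilon/c^2 .$$
Hence $2p\tau^2\delta\le E$ and $2p\tau\delta\sigma_1\le1$. Lemma 4 gives $\|T_{k+1}-F_2T_kF_1^{-1}\|\le E$. Since $E\le1-\rho$,
$$\|T_{k+1}\|\le\rho(\|T_1\|+1)+E\le\|T_1\|+1 ,$$
which closes the induction.

By Lemma 2 and (12), $\|\hat X_{k+1}\Sigma^{-1}\|\le2.2K\sqrt m$. By (12) and Lemma 4, $\|\Sigma a\|\le5K\sqrt m\,p^2\tau^2\|\hat X_{k+1}a\|$. The product of these two constants is $275\,m\,p^2\tau^2/c^2$. ∎

## 6. Proof of Theorem 3

Write $F_{s,t}=r(A_{s,t})$ and $\nu=u/(4d)$. For a query $q=(q_1,q_2,q_3)^T$, put $\xi=q_1+sq_2$. Since $r(\frac12)=\frac43$ and $r(0)=0$,
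$$F_{s,t}q=r(1-d)\,\xi e_1+\tfrac43q_2(e_2-se_1+te_3).$$

**Permitted answers.** We claim that (M1) allows $F_{s',0}q$ as the computed value of $F_{s,t}q$ whenever
$$\max\big(|s-s'|,\tfrac43|t|\big)\,|q_2|\le\nu|\xi| .\tag{13}$$
The difference of the two vectors is $\phi e_1+\psi e_3$, where
$$\phi=\big(r(1-d)-\tfrac43\big)(s'-s)q_2,\qquad\psi=-\tfrac43tq_2 .$$
Since $0<r(1-d)-\frac43<1/d$, condition (13) gives $d|\phi|\le\nu|\xi|$ and $|\psi|\le\nu|\xi|$.

Put the whole error into the solve at the pole $1$, by setting $\hat y=(I-A_{s,t})^{-1}q+\phi e_1+\psi e_3$. Its residual is $d\phi e_1+\psi e_3$, which has norm at most $\sqrt2\,\nu|\xi|=u|\xi|/(2\sqrt2\,d)$. On the other hand, $(e_1+se_2)^T\hat y=\xi/d+\phi$, so $\|\hat y\|\ge|\xi|/(2\sqrt2\,d)$. As $\|I-A_{s,t}\|\ge1$, the claim follows.

**The adversary.** Let $\gamma=1/\lceil16bkd/u\rceil$, so that $\gamma\ge u/(17bkd)$. Draw $s$ uniformly from $[0,1)$, and let $t=\pm\frac34\gamma^k$ with an independent uniform sign. Put $s_i=\gamma^i\lfloor s/\gamma^i\rfloor$. In round $i$, answer $F_{s_i,0}q$ if (13) holds with $s'=s_i$, and answer exactly otherwise.

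Compare this with a fictitious run in which every query of round $i$ receives the answer $F_{s_i,0}q$. The grids are nested, so in that run the queries of round $i$ depend only on $s_{i-1}$ and the algorithm's coins. Given these, $s$ is uniform on an interval of length $\gamma^{i-1}$.

For a fixed query, (13) holds unless $\nu|q_1+sq_2|<\gamma^i|q_2|$. This confines $s$ to an interval of length at most $2\gamma^i/\nu$. So, except with probability at most $2bk\gamma/\nu\le\frac12$, every query satisfies $\nu|q_1+sq_2|\ge\gamma^i|q_2|$ and the two runs coincide.

This event and the fictitious output do not depend on the sign of $t$. The sine of the largest angle between the two possible target spaces is $2|t|/(1+t^2)\ge\gamma^k$. This sine is a metric on subspaces, so the output has error at least $\gamma^k/2$ for one of the two signs.

The error is thus at least $\gamma^k/2$ with probability at least $\frac14$. By averaging, the same holds for some fixed pair $(s,t)$. ∎

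## 7. Two consequences

### Eigenvalues on the poles

Condition (5) can be enforced by a random translation of the poles of size $O(u)$.

**Corollary 1.** Fix $r$, $n$, $m$ and $\zeta\in(0,1)$. Fix compact sets $\mathcal K_1,\mathcal K_2$ with $|r|>1$ on $\mathcal K_1$ and $|r|<1$ on $\mathcal K_2$, where $\mathcal K_1$ may contain poles. Put $\rho_0=\max_{\mathcal K_1}|1/r|\cdot\max_{\mathcal K_2}|r|$. There are $C,C',u_0>0$, depending only on these data, with the following property.

Let $0<u\le u_0$, and let $A$ be any normal matrix with $m$ eigenvalues in $\mathcal K_1$ and the rest in $\mathcal K_2$. Translate all poles by one number drawn uniformly from the disc of radius $Cu$ about $0$, and run (1) from an independent Haar start. Then with probability at least $1-\zeta$,
$$\tan\theta_k\le C'(\rho_0^{k-1}+u)\quad\text{for all }k\ge2 .$$

*Proof.* The function $1/r$ is analytic near $\mathcal K_1$, and $r$ is analytic near $\mathcal K_2$. So when $Cu$ is small, the translated filter satisfies (2) and $\rho\le\rho_0+O(Cu)\le(1+\rho_0)/2$. By (3), $\chi$ is uniformly bounded.

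By comparing areas, all $m\ell$ distances between target eigenvalues and translated poles exceed $Cu\sqrt{\zeta/(2m\ell)}$, except with probability at most $\zeta/2$. In that case
$$u\sigma_1\le C^{-1}\sqrt{2m\ell/\zeta}\,\sum_j|\omega_j| .$$
Choose $c$ so that Lemma 1 fails with probability at most $\zeta/2$. Then choose $C$ large enough for (5), and then $u_0$ small. Apply (7), noting that $\rho^{k-1}\le\rho_0^{k-1}+O(u)$ uniformly in $k$. ∎

### Shift-and-invert Arnoldi

Let $A$ be normal, with eigenvalues ordered by increasing distance from a shift $z$. Take $F=\omega(z-A)^{-1}$ with $\omega=|z-\lambda_{m+1}|$, so that $\sigma_{m+1}=1$. Put $\gamma=\|F^{-1}\|=\|z-A\|/\omega\ge1$. By (3), $\chi\le4\gamma$.

Start block Arnoldi from the computed $\operatorname{qf}(F\Omega)$. For $i=1,\dots,k$, where $m\le k\le n-m$, obtain $q_{m+i}$ by orthogonalizing the computed $Fq_i$ against all earlier columns. Assume that (M2) holds for the whole factorization, as it does with Householder reflections. Its last $k$ columns read $X=Q^{[k+m]}\underline H$, where $\underline H$ is the block Hessenberg matrix.

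**Corollary 2.** If $\Omega$ is $c$-generic for $F$ and $50k\gamma\varepsilon\sigma_1\le c^2$, then there is a matrix $\Delta A$ with
$$(z-A-\Delta A)\,Q^{[k+m]}\underline H=\omega\,Q^{[k]},\qquad\|\Delta A\|\le\frac{50\,k\gamma\varepsilon}{c^2}\,\|z-A\| .$$

This backward error bound does not depend on how close $\lambda_1,\dots,\lambda_m$ are to $z$, nor on $\kappa_2(\underline H)$.

*Proof.* Lemma 3 applies to the first $m$ columns. For $i>m$ it gives $\|q_i\|_\star\le K$, and trivially $|a_i|\le\|Q^{[k]}a\|_\star$. Hence $\kappa_\star(Q^{[k]})\le kK^2$.

Put $\delta=kK^2\varepsilon$, $q=Q^{[k]}a$ and $x=Xa$. By Lemma 2, $x=F(q+f)+g$ with $\|f\|+\|g\|\le\delta\|q\|_\star\le\delta\gamma\|Fq\|$. Thus $\|x-Fq\|\le\sigma_1\delta\gamma\|Fq\|\le\frac12\|Fq\|$. So $X$ has full column rank, and
$$\|(z-A)x-\omega q\|=\omega\|f+F^{-1}g\|\le2\omega\gamma^2\delta\|x\| .$$
Take $\Delta A=\big((z-A)X-\omega Q^{[k]}\big)X^+$. ∎
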